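\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\Sst}{\mathbb S}
\newcommand{\bg}{\mathbf g}
\newcommand{\cyc}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\arr}{in}
\DeclareMathOperator{\dep}{out}

\title[Positivity in the exchange coefficients]{Generalized Quantum Cluster Scattering Diagrams: Positivity in the Exchange Coefficients}
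\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that generalized quantum cluster scattering diagrams are positive in the coefficients of the exchange polynomials. The compatible pair is arbitrary, and the polynomials need not be reciprocal. In every wall function, theta function, structure constant and Laurent expansion of a cluster monomial, each monomial in the exchange coefficients is multiplied by a Laurent polynomial in $t$ that is zero or positive for all real $t>0$. This Laurent polynomial is a nonnegative combination of products of explicit alternating sums. For wall functions and theta functions it can have negative coefficients. We also prove mutation compatibility and polynomial separation in this generality. Yang and Ye had obtained these two properties, with positivity in the roots of the exchange polynomials, for reciprocal polynomials and $\widetilde B^T\Lambda=[I_n\mid0]$. The main step lifts a rank-two diagram to the Goldman Lie algebra, where its coefficients obey a positive skein relation.
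\end{abstract}

\maketitle

\section{Introduction}

In a generalized cluster algebra \cite{CS}, the exchange binomials are replaced by polynomials of higher degree. The natural positivity statement then concerns the coefficients of those polynomials. In the commutative case it was proved by Burcroff, Lee and Mou \cite{BLM}. They used the scattering diagrams of \cite{CKM,Mou}, which extend those of Gross, Hacking, Keel and Kontsevich \cite{GHKK}.

Bai, Chen, Ding and Xu \cite{BCDX18,BCDX23} introduced the corresponding generalization of the quantum cluster algebras of \cite{BZ}. Fu, Peng and Ye \cite{FPY} proved a separation formula for it under a sign condition on the exchange coefficients. Yang and Ye \cite{YY} recently realized these algebras through scattering diagrams and removed the sign condition. They assume that the exchange polynomials are reciprocal and that $\widetilde B^T\Lambda=[I_n\mid0]$. Their positivity theorem, deduced from that of Davison and Mandel \cite{DM}, is stated in the \emph{roots} of the exchange polynomials. As they point out, it does not give positivity in the coefficients. For example, it gives no sign information for the polynomial $1+Y+Y^2$.

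Here we prove positivity in the coefficients, and we drop both assumptions.

\subsection*{Setting and main results}

Let $(\widetilde B,\Lambda)$ be any compatible pair:
\[
 \widetilde B^T\Lambda=[D\mid0],\qquad D=\operatorname{diag}(d_1,\dots,d_n),\quad d_i\in\ZZ_{>0}.
\]
Let $P_i(Y)=\sum_{s=0}^{r_i}z_{i,s}Y^s$, where $z_{i,0}=z_{i,r_i}=1$ and the other $z_{i,s}$ are independent central variables. Write $\mathbf b_k$ for the $k$-th column of $\widetilde B$. Mutation in direction $k$ replaces $P_k(Y)$ by $Y^{r_k}P_k(Y^{-1})$ and $X_k$ by
\begin{equation}\label{eq:exchange}
 X_k'=\sum_{s=0}^{r_k}z_{k,s}\,X\bigl(-\boldsymbol\epsilon_k+s[\mathbf b_k]_++(r_k-s)[-\mathbf b_k]_+\bigr).
\end{equation}

A \emph{staircase} is a Laurent polynomial
\[
 \Omega(q)=q^{n_0}-q^{n_1}+q^{n_2}-\dots+q^{n_{2j}},\qquad n_0<n_1<\dots<n_{2j}.
\]
Pairing its terms from either end shows that $\Omega(q)>0$ for real $q>0$. Let $\Sst\subset\QQ[t^{\pm1}]$ be the semiring generated by $\QQ_{\ge0}$, $t^{\pm1}$ and all $\Omega(t^2)$. We call an element of $\ZZ[t^{\pm1}][z]$ \emph{positive} if it lies in $\Sst[z]$. In a positive element, the coefficient of each monomial in $z$ is either zero or strictly positive for every real $t>0$.

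\begin{theorem}\label{thm:main}
For every compatible pair and all degrees $r_i$, the following hold.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=2.2em]
\item \emph{Scattering diagrams.} Every wall function of the generalized quantum scattering diagram has positive coefficients. The diagram is compatible with mutation.
\item \emph{Theta functions.} All coefficients and structure constants of theta functions are positive. Every cluster monomial is a theta function. In every cluster it is a Laurent polynomial with positive coefficients.
\item \emph{Separation.} Every cluster variable has the form $X^gF(\widehat Y)$, where $F$ is a polynomial with constant term $1$ and positive coefficients. The formula remains valid, with a polynomial $F$, after any evaluation $z_{i,s}\mapsto h_{i,s}(t)\in\ZZ[t^{\pm1}]$.
\end{enumerate}
\end{theorem}

Setting $t=1$ recovers the positivity theorem of \cite{BLM}. Moreover, a monomial in $z$ and $X$ occurs in a quantum theta function exactly when it occurs in the classical one.

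The strongest conceivable statement would have $\NN[t^{\pm1}]$ in place of $\Sst$. For wall functions and theta functions this is false, already in the setting of \cite{YY}: the staircase $t^2-1+t^{-2}$ occurs (Example~\ref{ex:23}). The same example shows that the coefficientwise root positivity of \cite{YY} does not extend to general $D$. Where the hypotheses of \cite{YY} hold, the two positivity theorems are complementary. Theirs is finer in $t$, and ours is finer in $z$.

For cluster monomials alone, we do not decide whether $\Sst$ can be replaced by $\NN[t^{\pm1}]$. That question contains the positivity conjecture for all skew-symmetrizable quantum cluster algebras. It is settled for ordinary skew-symmetric algebras \cite{Davison} and for generalized algebras of rank two \cite{Rupel}. Tang \cite{Tang} treats ordinary algebras of rank three, using a companion manuscript.

\subsection*{Method and relation to previous results}

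Everything rests on the collision of two walls with arbitrary functions. We do not factor these functions, and we do not use the positivity theorems of \cite{BLM,DM}. We lift the collision to Goldman's Lie algebra of loops \cite{Goldman} and give each letter of a cyclic word its own stability parameter. Wall crossing then becomes a skein relation, and positivity follows by removing bigons. This step is modelled on the reduction of Hecke algebra traces by Geck and Pfeiffer \cite{GP} and on the parabolic flows of discretized braids in \cite{GBV}.

The skein relation controls only a product of shifts of the wall function. To extract one factor, we derive a system of functional equations indexed by closed walks, of the kind found by Reineke \cite{Reineke} for quiver moduli. All walks except one turn out to contribute series with positive logarithm. The change of lattice, the passage to higher rank and the treatment of theta functions follow ideas of \cite{GHKK,DM}. Positivity in $z$ for real $t$ is analogous to Hikita's theorem on chromatic quasisymmetric functions \cite{Hikita}, recently strengthened to coefficientwise positivity \cite{OpenAI}. Neither result is used here.

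\paragraph{Organization.}
Section~\ref{sec:prelim} fixes conventions. Sections~\ref{sec:lift} and~\ref{sec:walks} solve the rank-two problem, and Section~\ref{sec:positive} passes to arbitrary rank. Section~\ref{sec:mutation} treats mutation. Section~\ref{sec:cluster} treats cluster monomials and coefficient evaluation, and ends with the example.

\section{Quantum scattering diagrams}\label{sec:prelim}

\subsection{Factorizations}

Let $\mathfrak g$ be a Lie algebra over $\QQ$, graded by $\NN^n\setminus\{0\}$ and completed with respect to the \emph{order}, the sum of the coordinates of a degree. For a real linear function $\theta$ of the degree, each $\bg\in\exp\mathfrak g$ factors uniquely as
\[
 \bg=\bg_+^\theta\,\bg_0^\theta\,\bg_-^\theta,
\]
where the three logarithms have degrees with $\theta>0$, $\theta=0$ and $\theta<0$. By uniqueness, this factorization commutes with homomorphisms that preserve the values of $\theta$. Likewise, up to any fixed order and for small $\epsilon>0$,
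\begin{equation}\label{eq:perturb}
 \bg_0^{\theta+\epsilon\eta}=(\bg_0^\theta)_0^\eta,\qquad
 \bg_-^{\theta+\epsilon\eta}=(\bg_0^\theta)_-^\eta\,\bg_-^\theta .
\end{equation}

\subsection{Seed scattering diagrams}

Let $M$ be a lattice with an integral skew form $\Lambda$, and put $X^mX^{m'}=t^{\Lambda(m,m')}X^{m+m'}$. A \emph{seed} $S$ consists of a basis $(e_j)$ of $M^*$, the polynomials $P_i$, and vectors $v_1,\dots,v_n\in M$ with $\Lambda(v_i,\cdot)=d_ie_i$. Its exchange matrix has entries $b_{ji}=e_j(v_i)$. The $v_i$ are linearly independent, and we put $M_S^+=\sum_i\NN v_i$. For $0\ne v\in M_S^+$, define $\gamma(v)>0$ by $\Lambda(v,M)=\gamma(v)\ZZ$.

If $\log P=\sum_{s\ge1}p_sY^s$, set
\[
 \Phi_{P,d}(X^v)=\exp\sum_{s\ge1}\frac{p_sX^{sv}}{t^{ds}-t^{-ds}},\qquad
 \Phi_i=\Phi_{P_i,d_i}(X^{v_i}).
\]
When $\Lambda(v,m)=dc$ with $c\in\ZZ$ and $\varepsilon=\sgn c$, direct computation gives
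\begin{equation}\label{eq:adjoint}
 \Ad\bigl(\Phi_{P,d}(X^v)^\varepsilon\bigr)X^m
 =X^m\prod_{j=1}^{|c|}P\bigl(t^{\varepsilon d(2j-1)}X^v\bigr).
\end{equation}

Let $\mathfrak g_S$ be the product of the spaces $\QQ(t)[z]X^v$ over $0\ne v\in M_S^+$. A point $\theta\in M_\RR$ acts on degrees by $v\mapsto\Lambda(v,\theta)$. It is \emph{general} if it is orthogonal to no nonzero element of $\sum_i\ZZ v_i$. It is \emph{general in $v^\perp$} if the only such elements are proportional to $v$. We describe a consistent diagram by one element $\bg\in\exp\mathfrak g_S$, as in \cite{KS} and \cite[\S1.2]{GHKK}. Let $v$ be primitive in $\sum_i\ZZ v_i$ and $\theta$ general in $v^\perp$. The wall element at $\theta$ is
\[
 \bg_0^\theta=\Phi_{f_\theta,\gamma(v)}(X^v),
\]
and this equation defines the \emph{wall function} $f_\theta$.

A nonzero bracket of two terms whose degrees are orthogonal to $v$ never has degree in $\NN v$. So by \eqref{eq:perturb}, up to any fixed order, $\bg_0^\theta$ is independent of $\theta$ when $\theta$ is general in $v^\perp$ and near $v$. Call it the \emph{incoming element} of $v$. The incoming elements depend unitriangularly on $\bg$. Hence there is a unique $\bg=\bg_S$ whose incoming element is $\Phi_i$ for $v=v_i$ and $1$ for every other $v$. This is the generalized quantum scattering diagram of $S$. Under the hypotheses of \cite{YY}, it is the diagram constructed there.

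\subsection{Theta functions}\label{sub:theta}

For a series $f$ supported on a translate of $M_S^+$ and a general point $Q$, put $f_Q=\Ad(\bg_-^Q)f$. In the positive chamber, where $e_1,\dots,e_n>0$, we have $f_Q=f$. Crossing a wall from its positive side applies $\Ad$ of the wall element. A wall through $m$ does not alter the coefficient of $X^m$. Thus the coefficient $\tau_m(f)$ of $X^m$ in $f_Q$ is the same for all general $Q$ near $m$. By unitriangularity, each $p\in M$ has a unique series $\vartheta_p$ supported on $p+M_S^+$ with $\tau_m(\vartheta_p)=\delta_{m,p}$. The structure constants are the elements $\tau_m(\vartheta_p\vartheta_{p'})$.

To compute the coefficient of $X^m$ in $\vartheta_{p,Q}=(\vartheta_p)_Q$, move along $Q+sm$ from $s=\infty$ to $s=0$. The coefficient starts at $\delta_{m,p}$. At a wall of degree $v$ it gains the contributions \eqref{eq:adjoint} of the terms $X^{m-jv}$, $j\ge1$, with $P$ the wall function. Unwinding this recursion gives the usual sum over broken lines \cite{GHKK,DM}.

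\section{Lifting to cyclic words}\label{sec:lift}

In this section and the next, $P_i=1+\sum_{s\ge1}z_{i,s}Y^s$ for $i=1,2$, with indeterminate coefficients, and $yx=qxy$. If $\log P=\sum p_sY^s$, the product $\prod_{j\ge0}P(q^jY)$ means $\exp\sum p_sY^s/(1-q^s)$. Write
\begin{equation}\label{eq:ranktwo}
 \prod_{j\ge0}P_1(q^jx)\prod_{j\ge0}P_2(q^jy)=\prod_{(a,b)}G_{a,b}(x^ay^b),
\end{equation}
where the coprime pairs $(a,b)\in\NN^2$ appear in order of decreasing $b/a$. Put $F_{a,b}(Y)=G_{a,b}(Y)/G_{a,b}(qY)$, so that $F_{1,0}=P_1$ and $F_{0,1}=P_2$.

\begin{theorem}\label{thm:ranktwo}
Fix $k_1,k_2\ge1$ and set $z_{i,s}=0$ unless $k_i\mid s$. Let $a,b\ge1$ be coprime, and let $\kappa\ge1$ be minimal with $k_1\mid\kappa a$ and $k_2\mid\kappa b$. Then $F_{a,b}\in\ZZ[q^{\pm1},z][[Y^\kappa]]$. Its coefficients lie in the semiring generated by $\QQ_{\ge0}$, $q^{\pm1}$, the $z_{i,s}$ and the staircases in $q^\kappa$.
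\end{theorem}

\subsection{The Goldman Lie algebra}

Let $\mathsf A$ be a finite totally ordered alphabet, and put $\omega(\ell,\ell')=1,0,-1$ according as $\ell<\ell'$, $\ell=\ell'$, $\ell>\ell'$. Let $\mathfrak n(\mathsf A)$ be the completed $\QQ[z]$-span of the nonempty cyclic words $\cyc w$. A cyclic word $\alpha$ of length $N$ has $N$ \emph{gaps}. For a gap $i$, let $i^-$ and $i^+$ be the letters before and after it, and let $\alpha_i$ be the linear word read from $i$. Define
\begin{equation}\label{eq:bracket}
 [\alpha,\beta]=\frac12\sum_{i\in\alpha,\ j\in\beta}
 \bigl(\omega(i^-,j^-)+\omega(i^+,j^+)\bigr)\cyc{\alpha_i\beta_j}.
\end{equation}

Goldman \cite{Goldman} proved that the signed sum, over all crossings, of the loops obtained by joining two loops at the crossing is a Lie bracket on free homotopy classes of an oriented surface. Formula \eqref{eq:bracket} is an instance. Take a rectangle, traversed from left to right, and attach one untwisted band for each letter. The bands leave the right side in increasing order upwards and return to the left side in increasing order downwards. Draw $\alpha$ above $\beta$ in every band, count the crossings in the rectangle, and average with the drawing in which $\beta$ is above $\alpha$. The result is \eqref{eq:bracket}.

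A weakly increasing map $\mathsf A'\to\mathsf A$ defines the \emph{refinement} $\mathfrak n(\mathsf A)\to\mathfrak n(\mathsf A')$, which replaces each letter by the sum of its preimages. It is a Lie homomorphism. Indeed, a pair of letters in $\alpha=\cyc{u\ell}$ and $\beta=\cyc{u'\ell'}$ contributes $\frac12\omega(\ell,\ell')(\cyc{u\ell u'\ell'}+\cyc{u\ell'u'\ell})$, and this sums to zero when $\ell,\ell'$ run over one fibre.

For $x<y$ and $\log P_i=\sum p_{i,s}Y^s$, put
\[
 \bg=\exp\Bigl(\sum_s\frac{p_{1,s}}s\cyc{x^s}\Bigr)\exp\Bigl(\sum_s\frac{p_{2,s}}s\cyc{y^s}\Bigr)\in\exp\mathfrak n(\{x,y\}).
\]

\subsection{A skein relation}

Let $\ell_1\cdots\ell_N$ be a cyclic word in $x,y$, with gap $i\in\ZZ/N$ following $\ell_i$. A \emph{diagram} is such a word with a total order $\prec$ on its gaps. For $\phi\in\RR^{\ZZ/N}$ put $\theta_i=\phi_i-\phi_{i-1}$. Call $\phi$ \emph{regular} if $\theta_J=\sum_{i\in J}\theta_i$ is nonzero for every nonempty proper subset $J$.

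Order the $N$ positions lexicographically by $(\ell_i,\theta_i)$, breaking ties arbitrarily, and refine $\bg$ to this alphabet of positions. Let $c(\phi)$ be the coefficient of $\cyc{12\cdots N}$ in the logarithm of the factor $(\,\cdot\,)_0^\theta$ of the refined element. The choice made for ties is irrelevant, since tied positions may be merged before factorizing. The polynomial $c(\phi)\in\QQ[z]$ is homogeneous: if $z_{1,s}$ and $z_{2,s}$ have degrees $(s,0)$ and $(0,s)$, it has the degree of the word.

For two gaps of a diagram, put $\arr(i,j)=1$ if $(\ell_i,\ell_j)=(x,y)$, or if $\ell_i=\ell_j$ and $i-1\succ j-1$. Put $\dep(i,j)=1$ if $(\ell_{i+1},\ell_{j+1})=(y,x)$, or if $\ell_{i+1}=\ell_{j+1}$ and $i+1\succ j+1$. In all other cases these signs are $-1$. They record whether strand $i$ arrives, and whether it departs, above strand $j$.

If $i$ and $j$ are adjacent for $\prec$, cutting at both gives diagrams $\Delta',\Delta''$ on the cyclic words $\ell_{i+1}\cdots\ell_j$ and $\ell_{j+1}\cdots\ell_i$. In each of them the new gap takes the common place of $i$ and $j$.

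\begin{lemma}[Skein relation]\label{lem:skein}
For regular $\phi$, the value $c(\phi)$ depends only on the diagram obtained by ordering the gaps by $\phi$. Suppose the word is not $xx$ or $yy$. If two diagrams differ by exchanging the adjacent gaps $i,j$, then
\begin{equation}\label{eq:skein}
 c(i\prec j)-c(i\succ j)=\tfrac12\bigl(\arr(i,j)+\dep(i,j)\bigr)\,c(\Delta')\,c(\Delta'').
\end{equation}
\end{lemma}

\begin{proof}
We argue by induction on $N$, and discard all words in which a position is repeated. Since ties are irrelevant, $c$ is locally constant on regular points. For $xx$ and $yy$, the two chambers are exchanged by rotation. For other words, the order of the positions is constant near a generic point of a hyperplane $\theta_J=0$.

At such a point the factor $(\,\cdot\,)_0^\theta$ has only the degrees $J$, $J^c$ and $J\cup J^c$. Let $H_J,H_{J^c}$ be the first two components of its logarithm. By \eqref{eq:perturb}, passing from $\theta_J>0$ to $\theta_J<0$ adds $[H_J,H_{J^c}]$ to the component of full degree. This bracket contains $\cyc{12\cdots N}$ only if $J$ is an arc $\{i+1,\dots,j\}$, in which case $\theta_J=\phi_j-\phi_i$. This proves the first assertion.

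For an arc, the coefficient of $\cyc{12\cdots N}$ in the bracket is
\[
 \tfrac12\bigl(\omega(j,i)+\omega(i+1,j+1)\bigr)c(\Delta')c(\Delta''),
\]
where $\omega$ compares positions. At $\phi_i=\phi_j$, the definition of their order gives $\omega(j,i)=-\arr(i,j)$ and $\omega(i+1,j+1)=-\dep(i,j)$.
\end{proof}

\subsection{Return to the quantum torus}

Fix coprime $a\ge0$ and $b\ge1$. Write $G=G_{a,b}$ and $Y=x^ay^b$, and give $x$ and $y$ the \emph{heights} $-b$ and $a$. For a linear word $w=\ell_1\cdots\ell_N$ of height zero, let $h_i$ be the height of $\ell_1\cdots\ell_i$. Let $R(w)$ be the value of $c$ when the gaps $0,\dots,N-1$ are ordered lexicographically by $(h_i,i)$.

\begin{lemma}\label{lem:rooted}
In the quantum torus, $1+\sum_wR(w)\,w=G(Y)/G(q^bY)$, where $w$ runs over the words of height zero that end in $y$.
\end{lemma}

\begin{proof}
For any alphabet, let $\partial_\alpha$ be the derivation of the free algebra with
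\[
 \partial_\alpha\ell=\sum_{i^+<\ell}\alpha_i\ell-\sum_{i^->\ell}\ell\alpha_i .
\]
Then $[\alpha,\cyc w]=\cyc{\partial_\alpha w}$. To see this, add the inner derivation by $\frac12\sum_i\alpha_i$ to the derivation read off from \eqref{eq:bracket}, and use $\sum_{i^+=\ell}\alpha_i\ell=\sum_{i^-=\ell}\ell\alpha_i$.

Take the alphabet $x<y^*<y$ and a word $\alpha$ in $x,y$. With $A=\sum_{i^+=x}\alpha_i$ and $B=\sum_{i^-=y}\alpha_i$, we have
\[
 \partial_\alpha x=-xB,\qquad\partial_\alpha y=Ay,\qquad\partial_\alpha y^*=Ay^*-y^*B.
\]
Discard words with more than one $y^*$, and identify $\cyc{uy^*}$ with the linear word $xuy$. Bracketing with $\alpha$ then acts on these words as $\partial_\alpha$. The refinement $y\mapsto y+y^*$ becomes $\alpha\mapsto\alpha+xB=\alpha-\partial_\alpha x$. The derivation $\partial_{[\alpha,\beta]}-[\partial_\alpha,\partial_\beta]$ kills $xy$ by the Jacobi identity, and kills $x$ because refinement is a homomorphism. So $\partial$ is an action on the free algebra on $x,y$. In the semidirect product with this module, refinement is conjugation by $\exp(x)$.

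Suppose $\alpha$ has degree $(a',b')$. Sorting its rotations by first and by last letter gives $A+q^{a'}B=q^{b'}A+B$ in the quantum torus. Hence there is a unique $\bar\alpha\in\QQ(q)x^{a'}y^{b'}$ with $A=(1-q^{a'})\bar\alpha$ and $B=(1-q^{b'})\bar\alpha$, and $\partial_\alpha$ descends to $[\bar\alpha,\cdot]$. It follows that $\alpha\mapsto\bar\alpha$ is a graded Lie homomorphism. It sends $\bg$ to the left side of \eqref{eq:ranktwo}, and sends $\mathbf G=\bg_0^{\mathrm{height}}$ to $G(Y)$.

To compute $R(w)$, take $\phi_i=h_i+\epsilon i$ for $0\le i<N$, which is regular. After merging tied positions, the alphabet is $x<y^*<y$, with $y^*$ the last letter of $w$. The function $\theta$ is the height plus $\epsilon\eta$, where $\eta(x)=\eta(y)=1$ and $\eta(y^*)=1-N$. The refinement of $\mathbf G$ is $\mathbf G\exp(\mathbf G^{-1}x-x)$. Modulo words longer than $N$, the first factor has $\eta>0$. The second has $\eta\le0$, with equality exactly in length $N$. By \eqref{eq:perturb}, $R(w)$ is the coefficient of $xw$ in $\mathbf G^{-1}x$. Finally, $x^{-1}G(Y)^{-1}xG(Y)=G(Y)/G(q^bY)$.
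\end{proof}

\begin{proposition}\label{prop:cpositive}
Every diagram has $c\in\NN[z]$.
\end{proposition}

\begin{proof}
Use induction on $N$. Call an exchange of adjacent gaps \emph{forward} if it leads from $i\prec j$ to $i\succ j$ with $\arr(i,j)=1$. By \eqref{eq:skein} and induction, a forward exchange subtracts an element of $\NN[z]$ from $c$. It suffices to reach, by forward exchanges, a diagram with value in $\NN[z]$.

Suppose the word is $y^N$. Lemma~\ref{lem:rooted} for $(a,b)=(0,1)$ gives the value $z_{2,N}$ for the order $0\prec1\prec\dots\prec N-1$. This settles $N\le2$. For $N\ge3$, number the gaps so that $0$ is lowest, and lower $1,2,\dots$ in turn to their places. When $i$ passes a gap $j>i$ we have $j-1\succ i-1$, so the exchange is forward. The word $x^N$ is the same computation with $P_1$ in place of $P_2$.

Suppose both letters occur. Let $\chi_i=1$ if $\ell_i=x$ and $\chi_i=0$ otherwise. Choose $\phi\in(0,1)^N$ representing the diagram, and let it evolve by
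\[
 \dot\phi_i=-\phi_i+\tfrac13\phi_{i-1}+\tfrac23\chi_i .
\]
The flow preserves the unit cube. For almost every initial point, the trajectory never lies on two hyperplanes $\phi_i=\phi_j$ at once. On one such hyperplane, $\dot\phi_i-\dot\phi_j$ is nonzero with sign $\arr(i,j)$. So the order changes only by forward exchanges.

The trajectory converges to the fixed point $\phi^*$, which lies in the open cube because $\chi$ is not constant. There $\phi_i^*-\phi_{i-1}^*=\frac23(\chi_i-\phi_{i-1}^*)$. After a finite time, therefore, $\theta$ is positive on all letters $x$ and negative on all letters $y$. The two factors defining $\bg$ then refine to the factors $(\,\cdot\,)_+^\theta$ and $(\,\cdot\,)_-^\theta$, so $c=0$.
\end{proof}

\section{Closed walks and rank-two wall functions}\label{sec:walks}

Fix coprime $a,b\ge1$, and write $F=F_{a,b}$ and $G_h=G(q^hY)$. So far we know that $G_0/G_b=\prod_{j=0}^{b-1}F(q^jY)$ has coefficients in $\NN[q^{\pm1},z]$. We now extract a single factor $F$.

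\subsection{Tracks and their splitting}

A \emph{track} is a directed graph without loops in which each vertex has an upper ($+$) and a lower ($-$) incoming edge, and an upper and a lower outgoing edge. A closed walk $w=e_1\cdots e_N$ has \emph{visits} $0,\dots,N-1$. Visit $i$ lies between $e_i$ and $e_{i+1}$, where $e_0=e_N$, and its \emph{type} is the pair of signs of these edges at the vertex visited.

A diagram on a track is a closed walk, up to rotation, with a total order on its visits to each vertex. For two visits $i,j$ to one vertex, $\arr(i,j)=1$ means that $e_i$ is upper and $e_j$ lower, or that $e_i=e_j$ and $i-1\succ j-1$. The sign $\dep(i,j)$ is defined in the same way from the outgoing edges and the next visits. A \emph{skein function} is a function on diagrams satisfying \eqref{eq:skein}.

In all our tracks, closed walks have lengths $k(a+b)$. A \emph{weight} assigns to such a walk an element of $Y^k\ZZ[q^{\pm1},z][[Y]]$, invariantly under rotation and multiplicatively under concatenation. Given a skein function and a weight, let $R(w)$ be the value of the diagram in which later visits are higher. For an edge $f$, put
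\[
 L(f)=1+\sum_{w:\ e_N=f}R(w)\wt(w).
\]

Our basic track $\Gamma_0$ has vertex set $\ZZ$, edges $x\colon h\to h-b$ and edges $y\colon h\to h+a$. The upper incoming edge is $x$, and the upper outgoing edge is $y$. Ordering visits first by their vertex turns $c$ into a skein function on $\Gamma_0$. A walk of length $k(a+b)$ starting at $h$ receives the weight $q^{kh}w$, with its word $w$ read in the quantum torus. By Lemma~\ref{lem:rooted},
\begin{equation}\label{eq:Ly}
 L(y\text{-edge ending at }h)=G_h/G_{h+b}.
\end{equation}

The line graph $\Gamma'$ of a track $\Gamma$ is again a track. Its vertices are the edges of $\Gamma$, and its edges are the paths $fe$ of length two. As an incoming edge $fe$ has the incoming sign of $f$, and as an outgoing edge it has the outgoing sign of $e$. Closed walks on $\Gamma$ and $\Gamma'$ correspond. A diagram on $\Gamma'$ orders the passages through each edge of $\Gamma$. It gives a diagram on $\Gamma$: order visits first by their outgoing edge, upper above lower, and then by the passage through that edge. This preserves adjacency, the signs $\arr$ and $\dep$, and cutting. So a skein function on $\Gamma$ induces one on $\Gamma'$. We mark the objects belonging to $\Gamma'$ by a prime.

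\begin{lemma}[Splitting]\label{lem:split}
Define a weight on $\Gamma'$, recursively in the power of $Y$, by
\[
 \wt'(w)=\wt(w)\prod_{\text{visits of type }(+,-)}M(\text{vertex visited}).
\]
Here $M(v)$ is the value of $L'$ on the path of type $(-,+)$ through $v$. If $e_+,e_-$ are the edges that follow $f$, then $L(f)=L'(fe_+)L'(fe_-)$.
\end{lemma}

\begin{proof}
For $0\le i\le N$, let $R_i(w)$ be the value of the following diagram. The visits $j\ge i$ with upper outgoing edge are placed above all others, and each of the two groups is ordered by time. Then $R_N=R$. Also $R_0=R'$, where $w$ is viewed as a walk on $\Gamma'$ with last edge $e_Ne_1$.

If visit $i$ leaves by a lower edge, then $R_{i+1}(w)=R_i(w)$. Otherwise we raise it past the later visits $j$ to the same vertex that leave by the lower edge. For these $\dep(i,j)=1$, so \eqref{eq:skein} contributes exactly when $\arr(i,j)=1$. If $e_i=e_j$, then $\arr(i,j)=-1$ for $i\ge1$, whereas $\arr(0,j)=1$ because visit $N-1$ is then above visit $j-1$. Inspecting the two cut diagrams gives
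\begin{equation}\label{eq:erase}
 R_{i+1}(w)=R_i(w)+\sum_jR'(e_{i+1}\cdots e_j)\,R_i(e_1\cdots e_ie_{j+1}\cdots e_N).
\end{equation}
For $i\ge1$, the sum requires $i$ to have type $(+,+)$ and $j$ to have type $(-,-)$. For $i=0$, it requires $e_1$ upper, $e_{j+1}$ lower, and $e_j$ lower or equal to $e_N$.

Apply \eqref{eq:erase} for $i=N-1,\dots,1$. Each term erases closed subwalks from right to left. An erased walk has closing visit of type $(-,+)$, and leaves behind a visit of type $(+,-)$, which cannot be an endpoint of a later erasure. Conversely, each term is obtained exactly once by the following procedure. Start from a closed walk, insert at most one such walk at each visit $i\ge1$ of type $(+,-)$, and repeat inside the inserted walks. The possible insertions at a vertex $v$ have total weight $M(v)$. Therefore
\[
 L(f)=1+\sum_{w:\ e_N=f}R_1(w)\wt(w)\prod_{i\ge1\text{ of type }(+,-)}M(\text{vertex of }i).
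\]

Now use \eqref{eq:erase} with $i=0$. At the endpoint of $f$, write $1+m_{\alpha\beta}$ for the value of $L'$ on the path of type $(\alpha,\beta)$, so that $M=1+m_{-+}$. If $f$ is lower, then
\[
 L(f)=1+m_{-+}+m_{--}+m_{-+}m_{--}=(1+m_{-+})(1+m_{--}).
\]
If $f$ is upper, a closing visit of type $(+,-)$ lacks its factor $M$, while the cut visit $j$ supplies one when $e_j$ is upper. Thus
\[
 L(f)=1+m_{++}+\frac{m_{+-}}M+\frac{m_{-+}m_{+-}}M+m_{++}m_{+-}=(1+m_{++})(1+m_{+-}).\qedhere
\]
\end{proof}

\subsection{Functional equations}

Iterate the splitting. The edges of the $l$-th line graph $\Gamma_l$ are the paths of length $l+1$ in $\Gamma_0$. We obtain a series $L(\pi)$ for every nonempty path $\pi$, and $L(\pi)=L(\pi x)L(\pi y)$. Here $\pi x$, $x\pi$ and so on denote extensions of $\pi$ by the indicated edge.

Work modulo $Y^{K+1}$, and take $l$ large. Only primitive closed walks $\delta$ of length at most $K(a+b)$ matter. We consider them up to rotation. On $\Gamma_l$ they are pairwise disjoint simple cycles.

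For a power $\delta^s$ of such a cycle, the value $c_{\delta,s}=R(\delta^s)$ does not depend on the starting point. Indeed, while visit $0$ is raised to the top we have $\arr(0,j)=1$ and $\dep(0,j)=-1$. So $L$ has a constant value $W_\delta$ on the edges of $\delta$ in $\Gamma_l$, and equals $1$ on edges lying on no $\delta$. The iterated lemma now gives
\begin{align}
 L(\pi)&=\prod_\delta W_\delta^{\,\#\{\text{occurrences of $\pi$ in }\delta\}},\label{eq:LW}\\
 W_\delta&=1+\sum_{s\ge1}c_{\delta,s}\,U_\delta^s,\qquad
 U_\delta=\wt(\delta)\prod_{x\rho x\subset\delta}L(y\rho y).\label{eq:W}
\end{align}
Occurrences are counted in the periodic extension of $\delta$, modulo its period. In \eqref{eq:LW}, $\pi$ has length at most $l+1$. In \eqref{eq:W}, $\rho$ is a path of length less than $l$, possibly a single vertex.

Proposition~\ref{prop:cpositive} gives $c_{\delta,s}\in\NN[z]$. By induction on the power of $Y$, we get $W_\delta\in\NN[q^{\pm1},z][[Y]]$. Homogeneity of $c$ shows that $W_\delta$ is a series in $Y^\kappa$. Translating $\delta$ by $1$ replaces $Y$ by $qY$ in $W_\delta$.

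By \eqref{eq:LW}, the product of $L$ over the edges entering a vertex equals its product over the edges leaving it. With \eqref{eq:Ly} and translation, this forces
\begin{equation}\label{eq:Lx}
 L(x\text{-edge ending at }h)=G_{h+b}/G_{h+a+b}.
\end{equation}
Indeed, this expression satisfies the condition, and the ratio of two solutions is invariant under $Y\mapsto q^bY$.

\begin{lemma}[Flux identity]\label{lem:flux}
For a path $\sigma$ from $h$ to $h'$ of length less than $l$,
\[
 \prod_{x\rho x\subset x\sigma x}L(y\rho y)=\frac{G_{h'+a}}{G_{h+b}}\prod_{y\rho y\subset y\sigma y}L(x\rho x).
\]
\end{lemma}

\begin{proof}
Fix $\delta$ and consider its overlaps with $\sigma$, taken maximal within $\sigma$ and possibly of length zero. Record the letters by which $\delta$ enters and leaves each overlap. The exponents of $W_\delta$ in the two products count the overlaps of types $(y,y)$ and $(x,x)$. Their difference is the number of exits by $y$ minus the number of entrances by $x$.

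An exit by $y$ is a passage through the $y$-edge leaving $h'$, or leaving the initial vertex of an $x$-step of $\sigma$. An entrance by $x$ is a passage through the $x$-edge entering $h$, or entering the final vertex of a $y$-step. By \eqref{eq:Ly} and \eqref{eq:Lx}, a step $u\to u'$ of either kind contributes $G_{u'+a+b}/G_{u+a+b}$ to the ratio of the two products. The two ends contribute $G_{h'+a}/G_{h'+a+b}$ and $G_{h+a+b}/G_{h+b}$. The product of all these factors telescopes to $G_{h'+a}/G_{h+b}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ranktwo}]
Suppose $\delta$ has length $k(a+b)$ and passes $n_h$ times through the $y$-edge ending at $h$. The $y$-steps add $a$ modulo $b$ and the $x$-steps add $0$. So the $n_h$ sum to $k$ on each residue class modulo $b$. Hence
\[
 \frac{\sum_hn_hq^{-h}}{1-q^b}=\sum_j\nu_jq^j,\qquad0\le\nu_j\le k,
\]
with $\nu_j=0$ for $j\ll0$ and $\nu_j=k$ for $j\gg0$. Splitting into the level sets $\{j:\nu_j\ge i\}$ shows that
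\[
 \Omega_\delta(q)=(1-q)\sum_j\nu_jq^j=\sum_j\Omega_{\delta,j}q^j
\]
is a sum of $k$ staircases. Compare logarithms in \eqref{eq:Ly} and \eqref{eq:LW}. With $\delta$ running over representatives modulo translation, we find
\begin{equation}\label{eq:F}
 F(Y)=\prod_\delta\prod_jW_\delta(q^jY)^{\Omega_{\delta,j}}.
\end{equation}
In particular $F\in\ZZ[q^{\pm1},z][[Y^\kappa]]$.

Call a series in $Y^\kappa$ \emph{good} if its coefficients lie in the semiring of the theorem. Assume inductively that $F$ is good modulo $Y^K$. We show that each $\delta$ contributes a good factor to \eqref{eq:F} modulo $Y^{K+1}$.

Suppose first that $\delta$ stays within $a+b$ consecutive integers. Each vertex of such an interval has exactly one outgoing edge that remains inside it. So $\delta$ is the cycle through the whole interval, and its $y$-edges end at $b$ consecutive integers. Then $\Omega_\delta$ is a monomial, and the factor is a shift of $W_\delta$.

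Otherwise the highest and lowest vertices of $\delta$ differ by at least $a+b$. A subpath from the first to the second begins and ends with $x$, and has at least two edges. Write it as $x\sigma x$, with $\sigma$ running from $h$ to $h'$. Then $h+b\ge h'+a$, so $G_{h'+a}/G_{h+b}$ is a product of shifts of $F$.

Apply Lemma~\ref{lem:flux} to $\sigma$. Its left side is a subproduct of the product in $U_\delta$. Its right side includes $L(x\sigma x)$, which has $W_\delta$ among its factors in \eqref{eq:LW}. Consequently
\[
 U_\delta=W_\delta\cdot\wt(\delta)\,V,
\]
where $V$ is a product of series $W_{\delta'}$ and shifts of $F$. Dividing \eqref{eq:W} by $W_\delta$ gives
\[
 1-W_\delta^{-1}=\sum_{s\ge1}c_{\delta,s}\,W_\delta^{s-1}\bigl(\wt(\delta)V\bigr)^s .
\]
Since $Y$ divides $\wt(\delta)$, the right side is good modulo $Y^{K+1}$. Hence so is
\[
 \log W_\delta=\sum_{s\ge1}\frac{(1-W_\delta^{-1})^s}s=:\sum_{\kappa\mid i}\lambda_iY^i.
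\]
The factor of $\delta$ in \eqref{eq:F} is $\exp\sum_i\Omega_\delta(q^i)\lambda_iY^i$, which is therefore good.
\end{proof}

\section{Positive factorization of wall functions}\label{sec:positive}

We return to a seed $S$. A \emph{positive factor} is an element $\Phi_{P,d}(X^u)$, where $P$ has positive coefficients and $d$ divides $\gamma(u)$. Let $u=kv$ with $v$ primitive, and put $e=k\gamma(v)/d$. Comparing logarithms gives
\[
 \Phi_{P,d}(X^u)=\Phi_{f,\gamma(v)}(X^v),\qquad f(Y)=\prod_{j=0}^{e-1}P\bigl(t^{d(e-1-2j)}Y^k\bigr).
\]
So a product of positive factors on one ray has a wall function with positive coefficients.

\begin{lemma}\label{lem:reorder}
Consider a finite product of positive factors whose degrees lie in a plane on which $\Lambda\ne0$. Refactor it by rays, placing $u'$ to the left of $u$ when $\Lambda(u,u')>0$. Then the wall function on each ray has positive coefficients.
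\end{lemma}

\begin{proof}
First take a product $\Phi_{f_1,\delta_1}(X^{u_1})\Phi_{f_2,\delta_2}(X^{u_2})$ with $\omega=\Lambda(u_1,u_2)>0$. Put
\[
 k_1=\omega/\delta_2,\qquad k_2=\omega/\delta_1,\qquad\epsilon=\delta_1\delta_2/\omega,\qquad q=t^{-2\epsilon}.
\]
The $k_i$ are integers. The substitution $X^{u_1}=x^{k_1}$, $X^{u_2}=y^{k_2}$ respects the commutation relation. It turns the product into the left side of \eqref{eq:ranktwo}, with $P_i(Y)=f_i(t^{-\delta_i}Y^{k_i})$.

Take coprime $a',b'\ge1$, and write $(k_1a',k_2b')=\kappa(a,b)$ with $a,b$ coprime. This $\kappa$ is the one in Theorem~\ref{thm:ranktwo}. The integer $d=\epsilon\kappa=\gcd(\delta_1a',\delta_2b')$ divides $\gamma(u)$, where $u=a'u_1+b'u_2$. Since $q^\kappa=t^{-2d}$, we have $G_{a,b}=\Phi_{f,d}(X^u)$, where $f$ is $F_{a,b}$ viewed as a series in $Y^\kappa$, with its variable rescaled by a power of $t$.

By Theorem~\ref{thm:ranktwo}, the coefficient of each monomial in $z$ and $X^u$ has integer coefficients and is a sum of terms $t^j\Omega$, with $j\in\QQ$ and $0\ne\Omega\in\Sst$. It also lies in $\QQ(t)$, because the refactorization can be done over that field. The terms with $j\notin\ZZ$ therefore sum to zero. They are all positive at $t=1$, so there are none. Thus $G_{a,b}$ is a positive factor.

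For a general product, work modulo a fixed order and repeatedly exchange two adjacent factors that are wrongly ordered. Give each wrongly ordered pair, adjacent or not, the sum of the orders of its two degrees as its weight. An exchange removes one pair, of weight $w$ say. It inserts finitely many positive factors of order at least $w$, so every pair it creates has weight greater than $w$. The process therefore terminates.
\end{proof}

\begin{theorem}\label{thm:positive}
All wall functions of $\bg_S$, all coefficients of the $\vartheta_{p,Q}$, and all structure constants are positive.
\end{theorem}

\begin{proof}
Assume that all wall functions are positive in orders less than $K$, and work modulo orders greater than $K$. Let $v$ be primitive, let $kv$ have order $K$, and let $\theta$ be general in $v^\perp$. Follow $\theta+sv$ from $s=\infty$ to $s=0$. The wall function starts as the incoming one, which is $1$ or some $P_i$. It can change only at the finitely many points $\theta_0$ where the line crosses another hyperplane $u^\perp$.

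By generality, the degrees orthogonal to such a $\theta_0$ span a plane, on which $\Lambda\ne0$. By \eqref{eq:perturb}, the element $\bg_0^{\theta_0}$ has two factorizations over the rays $u$ of this plane. The first has the factors $\bg_0^{\theta_0+\epsilon u}$. The second has the factors $\bg_0^{\theta_0-\epsilon u}$, arranged as in Lemma~\ref{lem:reorder}.

Terms of order $K$ are central. Delete them from the wall functions of the first factorization, and apply the lemma to what remains. It follows that the coefficient of $Y^k$ at $\theta_0-\epsilon v$ is the coefficient at $\theta_0+\epsilon v$ plus a positive element. This completes the induction.

The recursion in Section~\ref{sub:theta} and formula \eqref{eq:adjoint} now show that $\vartheta_{p,Q}$ has positive coefficients. A structure constant is a coefficient of $\vartheta_{p,Q}\vartheta_{p',Q}$ for a suitable $Q$.
\end{proof}

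\section{Mutation}\label{sec:mutation}

Fix $k$. The seed $S'=\mu_k(S)$ has the same lattice and form, and
\[
 e_k'=-e_k,\quad v_k'=-v_k,\qquad
 e_j'=e_j+r_k[-b_{jk}]_+e_k,\quad v_i'=v_i+r_k[b_{ki}]_+v_k\quad(i,j\ne k).
\]
Its $k$-th polynomial is $Y^{r_k}P_k(Y^{-1})$, and the others are unchanged. Put
\[
 A(m)=m+r_ke_k(m)v_k,\qquad H_\pm=\{\pm e_k>0\}.
\]
The map $A$ preserves $\Lambda$. Let $T$ be $A$ on $H_+$ and the identity elsewhere. As automorphisms of the skew field of fractions,
\begin{equation}\label{eq:flip}
 \Ad\Phi_k'=A\circ\Ad\Phi_k^{-1}.
\end{equation}
Indeed, both sides fix $X^m$ when $e_k(m)=0$. When $e_k(m)=-1$, formula \eqref{eq:adjoint} shows that both send $X^m$ to $\sum_sz_{k,s}X^{m+(s-r_k)v_k}$.

A \emph{line} is a coset of $\ZZ v_k$. The \emph{level} of $\sum n_iv_i$ is $\sum_{i\ne k}n_i$. Elements with positive level form a normal subgroup, and we can write
\[
 \bg_S=\Phi_k\,\bg^+=\bg^-\,\Phi_k
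\]
with $\bg^\pm$ in this subgroup. For $\theta\in H_\pm$, the wall element of $\bg_S$ is $(\bg^\pm)_0^\theta$. Moreover,
\begin{equation}\label{eq:halves}
 f_Q=\Ad\bigl((\bg^+)_-^Q\bigr)f\quad(Q\in H_+),\qquad
 f_Q=\Ad\bigl((\bg^-)_-^Q\bigr)\Ad(\Phi_k)f\quad(Q\in H_-).
\end{equation}

\begin{theorem}\label{thm:mutation}
We have $\bg_{S'}=\Phi_k'\,\bg^-=A(\bg^+)\,\Phi_k'$. Thus $T$ carries the walls of $S$ outside $e_k^\perp$ to those of $S'$, and $\Phi_k$ is replaced by $\Phi_k'$. For every $p\in M$, the series $\vartheta_p$ has finitely many terms on each line, and line by line
\[
 \vartheta'_{T(p)}=\Ad(\Phi_k)\,\vartheta_p .
\]
\end{theorem}

\begin{proof}
Define two cones, each finite in every level, by
\[
 C_\pm=\Bigl\{\sum n_iv_i\in M_S^+:\ n_k\le r_k\sum_{i\ne k}[\mp b_{ki}]_+n_i\Bigr\}.
\]
Let $\mathfrak h$ be the Lie algebra of elements $Z$ supported in $C_-$ for which $\Ad(\Phi_k^{-1})Z$ is supported in $C_+$. We claim that $\log\bg^-\in\mathfrak h$. Inductively, write $\log\bg^-\equiv Z+E$ modulo levels greater than $l$, with $Z\in\mathfrak h$ and $E$ of level $l$. Consider a line of level $l$, and let $c$ be the value of $e_k$ on it.

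If $c\le0$, the incoming elements of degrees on this line can be read off in $H_-$. In degrees outside $C_-$ they are trivial, both for $\bg^-$ and for $\exp Z$. So $E$ is supported in $C_-$ on this line. By \eqref{eq:adjoint}, $\Ad\Phi_k^{-1}$ raises $n_k$ by at most $r_k|c|$, which is the difference between the bounds defining $C_+$ and $C_-$. Hence this part of $E$ lies in $\mathfrak h$. If $c>0$, apply the same argument in $H_+$ to $\bg^+$ and $\Ad(\Phi_k^{-1})E$. This proves the claim.

Since $C_-\subset M_{S'}^+$, the element $\bg'=\Phi_k'\bg^-$ lies in $\exp\mathfrak g_{S'}$. By \eqref{eq:flip} it equals $A(\bg^+)\Phi_k'$. We check its incoming elements. For $v_k'$ we get $\Phi_k'$. For any other $v$ with $e_k(v)\le0$, we read the incoming element in $H_-$ and get that of $\bg_S$. For $e_k(v)>0$, we get the image under $A$ of the incoming element of $A^{-1}v$. Since $v_i'=T(v_i)$ for $i\ne k$, uniqueness gives $\bg'=\bg_{S'}$.

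Next we show, by induction on the level relative to $p$, that $\vartheta_p$ and $\Ad(\Phi_k)\vartheta_p$ are finite on every line. Consider a line with $c\ge0$. Compute $\tau_m(\vartheta_p)=\delta_{m,p}$ by the first formula in \eqref{eq:halves}. Since $C_+$ is finite in each level, lower lines contribute for only finitely many $m$. So $\vartheta_p$ is finite on this line, and by \eqref{eq:adjoint} so is $\Ad(\Phi_k)\vartheta_p$. For $c<0$ use the second formula, with the roles of the two series exchanged.

Put $f'=\Ad(\Phi_k)\vartheta_p$. The formulas \eqref{eq:halves} for $S'$ make sense for this series, as it is finite on lines. With \eqref{eq:flip} they give $f'_Q=\vartheta_{p,Q}$ on $H_-$ and $f'_{AQ}=A(\vartheta_{p,Q})$ on $H_+$. Hence $\tau'_{T(m)}(f')=\delta_{m,p}$. So all the $\tau'_m$ vanish on $f'-\vartheta'_{T(p)}$. Considering a line of least level on which this difference is nonzero, we see that it vanishes.
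\end{proof}

\section{Cluster monomials and coefficient evaluation}\label{sec:cluster}

By \eqref{eq:adjoint}, the automorphism $\Ad\Phi_k^{-1}$ sends the monomials of the basis dual to $(e_j')$ to the mutated cluster \eqref{eq:exchange}. So the cluster monomials of a seed are the images, under the composite of these automorphisms along a mutation path, of the monomials $X^p$ with $p$ in the closed positive chamber of that seed.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) and the first sentence of part (2) are contained in Theorems~\ref{thm:positive} and~\ref{thm:mutation}.

For $p$ in the closed positive chamber we have $\vartheta_p=X^p$, as in \cite[Proposition~3.8]{GHKK}. To see this, follow a broken line $\xi$ with initial exponent $p$. Let $w\in M_S^+$ be the total degree added so far, so that the velocity is $-(p+w)$. The function $\Lambda(w,\xi)$ starts at zero, is continuous at bends, and has derivative $-\Lambda(w,p)\le0$. If the line ends in the open positive chamber, this forces $w=0$.

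By Theorem~\ref{thm:mutation}, if $\vartheta'_{T(p)}$ is a Laurent polynomial, then $\vartheta_p$ is supported on finitely many lines and is finite on each. It is therefore a Laurent polynomial, equal to $\Ad(\Phi_k^{-1})\vartheta'_{T(p)}$ in the skew field. Induction along a mutation path shows that every cluster monomial is a finite theta function in the initial cluster. Its coefficients are positive by Theorem~\ref{thm:positive}. The initial seed was arbitrary, so part (2) follows.

A finite theta function $\vartheta_g$ has the form $X^gF(\widehat Y)$, where $\widehat Y^\alpha=X^{\widetilde B\alpha}$ and $F$ is a polynomial with constant term $1$. The coefficients of $F$ differ from those of $\vartheta_g$ by powers of $t$, so they are positive.

Finally, multiply each exchange relation \eqref{eq:exchange} by the variable being replaced. This gives an identity between Laurent polynomials over $\ZZ[t^{\pm1}][z]$, to which any evaluation $z_{i,s}\mapsto h_{i,s}(t)$ can be applied. The evaluated variables are nonzero, because their leading coefficient is $1$. By induction along the path, they are the cluster variables of the evaluated pattern. This proves part (3).
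\end{proof}

For reciprocal $h_{i,s}$, the evaluated pattern is that of \cite{BCDX18}, in the notation of \cite{FPY}. The exponent $g$ is then the extended $g$-vector of \cite{FPY}, since in both papers it is the leading exponent of the cluster variable. So part (3) removes the hypothesis $h_{i,s}(1)>0$ from their separation formula for every compatible pair.

\begin{corollary}
Let $t_0>0$ be real, and suppose that $h_{i,s}(t_0)\ge0$ for all $i,s$. In the evaluated pattern, every Laurent coefficient of every cluster monomial, in every cluster, is nonnegative at $t=t_0$.
\end{corollary}

\begin{proof}
Evaluate the positive coefficients given by Theorem~\ref{thm:main}(2).
\end{proof}

\begin{example}[Staircases are needed]\label{ex:23}
Take
\[
 \widetilde B=\Lambda=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad P_1=1+Y^2,\qquad P_2=1+Y^3 .
\]
Both polynomials are reciprocal, $D=I_2$, and $\Lambda(v_1,v_2)=1$. The lowest outgoing wall has degree $v=2v_1+3v_2$ and support $-\RR_{\ge0}v$. It comes from the commutator of $X^{2v_1}/(t^2-t^{-2})$ and $X^{3v_2}/(t^3-t^{-3})$. The linear coefficient of its wall function is
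\[
 \frac{(t-t^{-1})(t^6-t^{-6})}{(t^2-t^{-2})(t^3-t^{-3})}=t^2-1+t^{-2}.
\]
Choose $p$ with $\Lambda(v,p)=1$, and subtract a large multiple of $v$ from it, so that $p+v$ lies just on the positive side of this wall. The coefficient of $X^{p+v}$ in $\vartheta_{p,Q}$ is zero there. Just across the wall it is $t^2-1+t^{-2}$. The same polynomial was found by Lee, Li, Rupel and Zelevinsky \cite{LLRZ} as a coefficient of a quantum greedy element.

Since $\Phi_{1+Y^k,1}(X^v)=\Phi_{1+Y,k}(X^{kv})$, this is also the diagram of an ordinary seed with $D=\operatorname{diag}(2,3)$. Thus $\Sst$ cannot be replaced by $\NN[t^{\pm1}]$ in Theorem~\ref{thm:positive}. This holds already for $D=I_n$, and also for general $D$ when all $r_i=1$.
\end{example}

\appendix
\section{Proof dependencies}

The only substantial external input is the Jacobi identity for Goldman's bracket. Sections~\ref{sec:lift} and~\ref{sec:walks} involve no seed. The diagonal $D$ enters the positivity proof only through the divisibility condition on positive factors. Reciprocity is never used, because \eqref{eq:flip} holds once $P_k$ is reversed. Section~\ref{sec:mutation} uses neither positivity nor a classical limit. Staircases, and with them all negative powers-of-$t$ coefficients, enter only through the exponents in \eqref{eq:F}.

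\end{document}
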